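\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\title[Eternal Einstein-Dirac Cosmologies]{Eternal Einstein-Dirac Cosmologies without Fine-Tuning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ft}{\mathsf{t}}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks[1]

\begin{document}

\begin{abstract}
We study the closed Einstein-Dirac cosmology of Finster and Hainzl, for which the known
singularity-free solutions are time-periodic and fine-tuned. We prove that all initial data
satisfying an explicit inequality lead to a universe which oscillates forever.
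Such data fill an open set as soon as the rest mass exceeds an absolute constant.
In the limit of many particles, we determine the boundary between eternal and singular solutions and
obtain the sharp critical mass $(64/5)^{1/4}$. For large mass, we find, up to constant factors,
the range of radii in which bouncing is certain.
We also show that under the weak energy condition every solution is singular, and that
a bounce cannot be followed by an expansion by a factor of~$20$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A closed Friedmann universe can turn from contraction to expansion if its matter violates the
strong energy condition~\cite{MV}. It is a harder question whether it can do so infinitely often for
initial data which are not exceptional. For a massive scalar field, the perpetually bouncing
solutions are expected to form a fractal set of measure zero~\cite{Page, CS}. Stable oscillations have been
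obtained from a negative cosmological constant combined with special matter~\cite{GH}, and
invariant tori have been studied in brane cosmology~\cite{MST}.

Finster and Hainzl~\cite{FH0, FH} introduced a model in which the only matter is a filled shell of
Dirac particles. In~\cite[Theorems~1.1 and~1.2]{FH} they proved that there are solutions with one deep
bounce, and that adjusting a parameter produces time-periodic solutions. To our knowledge, these are
still the strongest rigorous results on the model. The numerical study~\cite{FH0} contains an example in
which one bounce occurs for every phase of the spinor, but it concludes that generic solutions collapse after finitely
many cycles. We shall see that this conclusion is correct for small rest mass and false for large rest mass.

The model involves a mass~$m>0$, a momentum~$\lambda \in \{\pm\frac32, \pm\frac52, \ldots\}$
and the particle number~$N=\lambda^2-\frac14$. In the units of~\cite[Section~2]{FH}, the scale
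function~$R(t)$ of the closed universe and the Bloch vector~$\vec v(t) \in \R^3$ satisfy
\beq \label{ED}
\begin{gathered}
\dot{\vec v} = \Big( \frac{2\lambda}{R}\, e_1 - 2m\, e_3 \Big) \wedge \vec v\:, \qquad |\vec v|=N\:, \\
\dot R^2+1 = \frac{m v_3}{R} - \frac{\lambda v_1}{R^2}\:, \qquad
2R\ddot R + \dot R^2+1 = \frac{\lambda v_1}{R^2}\:.
\end{gathered}
\eeq
Reversing the signs of~$\lambda$, $v_1$ and~$v_2$ is a symmetry, so we take~$\lambda>0$.
We call a maximal solution {\em eternal} if it exists for all~$t \in \R$ and~$\inf R>0$.
We call it {\em singular} if~$R$ tends to zero in finite time both in the past and in the future.

Our results are based on an adiabatic invariant. Setting
\[ x = \frac{mR}{\lambda}\:, \qquad \Omega = \sqrt{1+x^2}\:, \qquad \gamma = \frac{m^2N}{2\lambda^2}\:, \]
we define it by
\beq \label{Edef}
\boxed{\quad \E = \frac{8}{\Omega} \Big( \frac{x \dot R}{\gamma} + \frac{v_2}{2N\Omega^2} \Big)^2 + \V(x)\:,
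\qquad \V(x) = \frac{1}{\Omega^5} + \frac{8x^2}{\gamma^2\, \Omega}\:. \quad}
\eeq
Since~$\V(0)=1$, no singularity can form while~$\E$ stays below a constant less than one.
Let~$\E_0$ be the initial value of~$\E$. If~$\E_0<1$ and~$\min \V<(1-\delta)\E_0$ for a given~$\delta>0$, then the
set~$\{x>0 : \V(x)<(1-\delta)\E_0\}$ is an interval. By a {\em cycle} we mean a passage of~$x(t)$
from one end of this interval to the other end and back.

\begin{Thm}[{\bf Cyclic, eternal and time-periodic solutions}] \label{ThmMain}
For every~$\delta \in (0,\frac12]$ there is~$c>0$ such that the following holds for all~$\lambda$ and~$m$.
Take any solution of~\eqref{ED} with~$\E_0 \leq 1-\delta$, and set~$\sigma = \gamma\, \E_0^{4/5}/(2\lambda)$.
\begin{itemize}
\item[(a)] If~$\sigma \leq c$ and~$\min \V<(1-\delta)\E_0$, then the solution runs through at least~$\exp(c/\sigma)$
cycles in each time direction, during which
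\beq \label{adiab}
|\E(t)-\E_0| \leq \delta\, \E_0\:.
\eeq
\item[(b)] If~$\sigma \log (3+\gamma\, \E_0^{3/5}) \leq c$, then the solution is eternal and~\eqref{adiab} holds for all~$t \in \R$.
If moreover~$\min \V<(1-\delta)\E_0$, there are infinitely many cycles in each time direction.
\item[(c)] If~$\sigma \log (3+\gamma\, \E_0^{3/5}) \leq c$, then for the same~$\lambda$, $m$ and~$\E_0$ there are infinitely many time-periodic
solutions with the properties listed in~{\rm (b)}. Their minimal periods are unbounded.
\end{itemize}
\end{Thm}

The next two theorems make these conditions explicit and show how sharp they are.

\begin{Thm}[{\bf The critical mass}] \label{ThmCrit} \hfill
\begin{itemize}
\item[(a)] There are absolute constants~$0<m_1<m_2$ such that, for every~$\lambda$, all solutions are singular if~$m<m_1$,
whereas a non-empty open set of initial data gives eternal solutions if~$m>m_2$.
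\item[(b)] Fix~$m>0$ and~$\delta \in (0,\frac12]$. For all sufficiently large~$\lambda$, every solution with~$\E_0 \leq 1-\delta$ is eternal,
and every solution with~$\E_0 \geq 1+\delta$ is singular.
\item[(c)] Fix~$m$, and let~$m_c=(64/5)^{1/4}$. For all sufficiently large~$\lambda$, every solution is singular if~$m<m_c$,
whereas a non-empty open set of initial data gives eternal solutions if~$m>m_c$.
\end{itemize}
\end{Thm}

\begin{Thm}[{\bf Large mass}] \label{ThmLarge}
Given~$\lambda$ and~$n \in \N$, there is~$C$ such that for all~$m \geq C$, the solutions with~$R(0)=R_0$ and~$\dot R(0)=0$
behave as follows.
\begin{itemize}
\item[(a)] If~$C m^{-1/2} \leq R_0 \leq C^{-1} m^{1/2}$, then each of them is eternal or runs through at least~$n$ cycles
(with~$\delta=\frac12$) in each time direction.
\item[(b)] If~$C m^{-1/2} (\log m)^{1/4} \leq R_0 \leq C^{-1} m^{1/2} (\log m)^{-5/4}$, then each of them is eternal.
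\item[(c)] If~$R_0 \leq C^{-1} m^{-1/2}$ or~$C m^{1/2} \leq R_0 \leq mN/2$, then one of them contracts monotonically to a big crunch.
\end{itemize}
Furthermore, fix any values~$R(0)>0$ and~$\dot R(0) \in \R$, and set~$R_+=R(0)(\dot R(0)^2+1)$. For all large~$m$,
every solution with these values is eternal and has infinitely many cycles. As~$m \to \infty$, uniformly in~$\vec v(0)$,
\beq \label{asy}
\sup R \to R_+\:, \qquad \inf R = (1+o(1)) \Big( \frac{\lambda^2 N^2}{32\, m^2 R_+} \Big)^{1/5} .
\eeq
\end{Thm}

Thus an arbitrarily large universe with infinitely many arbitrarily deep bounces is obtained for every
large mass and every phase of the spinor. Likewise, every large mass admits infinitely many solutions
with the properties of~\cite[Theorem~1.2]{FH}. Our cycles carry small rapid oscillations, so that, in contrast
to~\cite[Theorem~1.1]{FH}, the function~$R$ need not be monotone between its extreme values.

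Our last theorem concerns a question left open in~\cite[Section~4.3]{FH}: can a solution which obeys
the weak or the dominant energy condition bounce and then reach the classical dust region?
If the condition is imposed throughout the expansion, the answer is no.

\begin{Thm}[{\bf The weak energy condition forces a collapse}] \label{ThmWEC}
Let~$\lambda$ and~$m$ be arbitrary.
\begin{itemize}
\item[(a)] Suppose that on a time interval, $R$ is monotone and the weak energy condition holds, and that~$R$ has a local
minimum~$R_b$ at an endpoint. Then~$R\,|\dot R|<R_b$ and~$R<20\,R_b$ on this interval.
\item[(b)] A solution which satisfies the weak energy condition from some time on ends in a big crunch.
\end{itemize}
\end{Thm}

Two questions remain open. We do not know whether the logarithms in Theorems~\ref{ThmMain}~(b) and~\ref{ThmLarge}~(b)
are necessary, and we do not determine the exact set of masses which admit eternal solutions for a fixed~$\lambda$.
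All statements on open sets refer to homogeneous and isotropic initial data.

The bounce constructed in~\cite{FH} is fast compared with the precession of the Bloch vector. We work in the opposite
regime, where the precession averages to the repulsive term~$\Omega^{-5}$ in~\eqref{Edef}.
Forces of this kind are familiar from Kapitza's pendulum~\cite[\S30]{LL} and from classical spins in slowly varying
fields~\cite{AS, BR}. The use of invariant tori to conserve an adiabatic invariant for all times goes back to
Arnold~\cite{Arnold}. We carry it out with Neishtadt's averaging method~\cite{Neishtadt} and Moser's twist theorem~\cite{Moser}.
The main work is to make the estimates uniform when the ratio of the largest to the smallest radius is unbounded.

In Section~\ref{sec2} we regularize the equations and derive two criteria for collapse. Section~\ref{sec3} reduces the
system to a map of the plane. Theorem~\ref{ThmMain} is proved in Section~\ref{sec4}, Theorems~\ref{ThmCrit}
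and~\ref{ThmLarge} in Section~\ref{sec5}, and Theorem~\ref{ThmWEC} in Section~\ref{sec6}.
The appendix contains the averaging argument.

\section{The Model in Conformal Time} \label{sec2}
We introduce a new time~$\tau$ by~$d\tau = 2\lambda\, dt/R$, denote $\tau$-derivatives by primes, and set
\[ \omega = \frac{1}{2\lambda} \leq \frac13\:, \qquad g = \gamma\omega\:, \qquad \vec s = \frac{\vec v}{N}\:, \qquad p = x' = \omega x \dot R\:. \]
Then~\eqref{ED} becomes
\begin{gather}
p' = -\omega^2x+\frac g2\, s_3\:, \qquad s_1' = xs_2\:, \quad s_2' = -xs_1-s_3\:, \quad s_3' = s_2\:, \label{sys} \\
p^2+\omega^2x^2 = g\,(xs_3-s_1)\:, \qquad |\vec s\,|=1\:. \label{con}
\end{gather}
We allow~$x$ to take any real value. The set~\eqref{con} is compact, so all solutions are bounded
and analytic for~$\tau \in \R$. A space-time corresponds to a maximal interval on which~$x>0$. A zero of~$x$ is a
big bang or big crunch at a finite time~$t$. The time reversal~$(\tau,p,s_2) \mapsto (-\tau,-p,-s_2)$ preserves the
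equations and~$\E$. It therefore suffices to prove statements for one time direction.

With the abbreviations
\[ q = \frac{g s_2}{2\Omega^2}\:, \qquad P = p+q\:, \qquad A = \frac{P^2+\omega^2x^2}{\Omega}\:, \]
we have~$\E = 8A/g^2+\Omega^{-5}$ and
\beq \label{Peq}
P' = -\omega^2x + \frac{x}{2\Omega^2}\,(p^2+\omega^2x^2) - \frac{2xpq}{\Omega^2}\:.
\eeq
Next, we eliminate~$\vec s$ from the identity~$s_3''+s_3=-xs_1$, using the first equations in~\eqref{sys} and~\eqref{con}.
For~$b=x''$ this gives
\beq \label{beq}
b'' + (\Omega^2+\omega^2)\, b = -\beta\:, \qquad \beta := \frac x2 \big( \omega^2(2+x^2)-p^2 \big)\:,
\eeq
or equivalently
\beq \label{Geq}
\Big( x''+(1+\omega^2)\,x+\frac{x^3}{3} \Big)'' = -\frac x2 \big( \omega^2(2+x^2)-5p^2 \big)\:.
\eeq

\begin{Lemma} \label{lemmaslow}
A closed interval on which~$x>0$ and~$40p^2 \leq 7\omega^2(2+x^2)$ has length less than~$6\pi/\omega$.
In particular, $x$ cannot be positive and monotone on a half-line.
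\end{Lemma}
\begin{proof}
Let~$\eps=\omega/6$, and suppose that the inequalities hold on~$[0,\pi/\eps]$. There the right side of~\eqref{Geq} is at
most~$-\omega^2x(2+x^2)/16$. We multiply by~$\psi=S^2$, where~$S=\sin^2(\eps\tau)$, and integrate by parts to get
\beq \label{test}
\int_0^{\pi/\eps} \Big\{ x \Big( \psi''''+(1+\omega^2)\psi''+\frac{\omega^2}{8}\psi \Big)
+ x^3 \Big( \frac{\psi''}{3}+\frac{\omega^2}{16}\psi \Big) \Big\}\, d\tau \leq 0\:.
\eeq
We have~$\psi''=12\eps^2S(1-S)-4\eps^2\psi$ and
\[ \psi''''=\eps^4(24-240S+256S^2) \geq -240\,\eps^4S(1-S)\:. \]
Since~$240\eps^2<12$, $4\eps^2(1+\omega^2) \leq \frac{10}{81}\omega^2<\frac18\omega^2$ and~$\frac43\eps^2<\frac1{16}\omega^2$,
both round brackets in~\eqref{test} are positive in the interior. This is a contradiction.
If~$x$ is monotone on a half-line, then~$p$ is integrable there. As~$p'$ is bounded, $p$ tends to zero, and the first part applies.
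\end{proof}

\begin{Lemma} \label{lemmafast}
There is an absolute constant~$C_0$ such that a solution is singular if at some time
\[ A+\omega^2+g^2 \geq e^{C_0\gamma}\,(\omega^2+26g^2)\:. \]
\end{Lemma}
\begin{proof}
Let this time be~$\tau=0$. From~\eqref{Peq} we obtain
\[ A' = \frac{xq}{\Omega} \Big( -2\omega^2+\frac A\Omega+\frac{5Pq-6P^2}{\Omega^2} \Big)\:. \]
Since~$|q| \leq g/2$ and~$P^2 \leq A\Omega$, it follows that~$|A'| \leq Cg\,(A+\omega^2+g^2)$ with an absolute constant~$C$.
For~$C_0=4\pi C$, Gr\"onwall's inequality gives~$A \geq 25g^2$ for~$|\tau| \leq 4\pi/\omega$. On this interval,
\[ Pp-xP' = \Big( 1-\frac{x^2}{2\Omega^2} \Big) A\Omega + \Big( \frac{3x^2}{\Omega^2}-1 \Big) Pq - \frac{5x^2q^2}{2\Omega^2}
\geq \frac{A\Omega}{2}-g|P|-\frac58 g^2 \geq \frac{A\Omega}{4}\:. \]
Hence the argument of~$P+i\omega x$ has the derivative~$\omega(Pp-xP')/(A\Omega) \geq \omega/4$.
It changes by at least~$\pi$ in each time direction, so~$x$ has a zero in each direction.
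\end{proof}

\section{Scalings and Averaging} \label{sec3}
\subsection{The Precession Angle as Time}
The components~$J=(xs_3-s_1)/\Omega$ and~$K=(s_3+xs_1)/\Omega$ satisfy~$J^2+K^2+s_2^2=1$ and
\beq \label{JK}
J' = \frac{pK}{\Omega^2}\:, \qquad K' = \Omega s_2-\frac{pJ}{\Omega^2}\:, \qquad s_2' = -\Omega K\:.
\eeq
For~$|J|<1$ we write~$K=\sqrt{1-J^2}\cos\phi$ and~$s_2=-\sqrt{1-J^2}\sin\phi$. Then the constraint~\eqref{con} reads
\[ H(x,P,J,\phi) := \Big( P+\frac{g\sqrt{1-J^2}\,\sin\phi}{2\Omega^2} \Big)^2+\omega^2x^2-gJ\Omega = 0\:, \]
and~\eqref{Peq} and~\eqref{JK} give
\beq \label{ham}
x' = \frac{H_P}{2}\:, \qquad P' = -\frac{H_x}{2}\:, \qquad
\phi' = \Omega+\frac{pJ\sin\phi}{\Omega^2\sqrt{1-J^2}} = -\frac{H_J}{g}\:.
\eeq
Where~$\phi' \neq 0$, we can solve the constraint for~$J=J(x,P,\phi)$. We then obtain~$dx/d\phi=\frac g2J_P$ and~$dP/d\phi=-\frac g2J_x$.

For a parameter~$a \in (0,1]$, we now rescale according to
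\begin{gather*}
y=ax\:, \qquad W=a\Omega=\sqrt{a^2+y^2}\:, \qquad u=\int_0^y\sqrt W\,dy\:, \qquad \eta=\frac{P}{ga^2\sqrt W}\:, \\
\mu=\frac{ga^4}{16}\:, \qquad \nu=\frac{1}{\gamma a^3}\:, \qquad J=2\mu a\,h\:.
\end{gather*}
Since~$du \wedge d\eta=(ga)^{-1}dx \wedge dP$, the equations for~$z=(u,\eta)$ are
\beq \label{planar}
\frac{du}{d\phi}=\mu\,h_\eta\:, \qquad \frac{d\eta}{d\phi}=-\mu\,h_u\:,
\eeq
where~$h(z,\phi)$ is determined by
\beq \label{hdef}
h = 8\Big( \eta+\frac{\sqrt{1-4\mu^2a^2h^2}\,\sin\phi}{2W^{5/2}} \Big)^2+\frac{8\nu^2y^2}{W}\:.
\eeq
We denote the mean over~$\phi$ by~$\langle\cdot\rangle$. For~$\mu=0$, the mean of~\eqref{hdef} is
\beq \label{h0}
h_0=8\eta^2+V(u)\:, \qquad V=\frac1{W^5}+8\nu^2\Big( W-\frac{a^2}{W} \Big)\:.
\eeq
This explains~\eqref{Edef}, because~$\E=a^5h_0$ and~$\V=a^5V$. We note that
\beq \label{convex}
(W\partial_W)^2\,V=V+24\,W^{-5}>V\:,
\eeq
so that~$V$ is a strictly convex function of~$\log W$.

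\subsection{Uniform Estimates}
In this subsection we fix~$M \geq 2$ and assume that~$\nu \leq M$. The positive constants~$r$, $c$, $C$ and the required smallness
of~$\mu$ depend only on~$M$. Let~$D(r) \subset \C^2$ be the union of the sets
\[ |u-u_0|<r\,(1+|u_0|)\:, \qquad |\eta-\eta_0|<r \]
over all real points with~$h_0(u_0,\eta_0) \leq M$. We use the weight~$w=(1+|u|)^{-5/3}$.

\begin{Lemma} \label{lemmah}
There is~$r \in (0,\frac12)$ such that for small~$\mu$, equation~\eqref{hdef} has a solution which is holomorphic in~$z \in D(r)$,
smooth in~$\phi$, real for real~$z$, and satisfies
\[ |h| \leq C\:, \qquad |h-h_0| \leq Cw\:, \qquad |\langle h\rangle-h_0| \leq C\mu^2w\:, \qquad h(-z,\phi+\pi)=h(z,\phi)\:. \]
In the region~$h_0 \leq M$ we have~$\phi'=\Omega\,(1+O(\mu^2))$, and the system~\eqref{sys}, \eqref{con} is equivalent to~\eqref{planar}.
\end{Lemma}
\begin{proof}
Take a real point with~$h_0 \leq M$, and let~$u_0,y_0,W_0$ be the corresponding values. Then~$W_0 \geq M^{-1/5}$,
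$\nu^2W_0 \leq M/8+\nu^2$ and~$|u_0| \leq W_0^{3/2}$. On the disc~$|y-y_0| \leq W_0/4$ we have~$|W^2/W_0^2-1| \leq 9/16$.
Hence all powers of~$W$ are holomorphic there, and~$|W|$ is comparable to~$W_0$. The solution of~$dy/du=W^{-1/2}$ therefore extends
holomorphically to~$|u-u_0|<cW_0^{3/2}$, with values in this disc. These extensions are compatible because they agree on the real axis.
For small~$r$, we conclude that on~$D(r)$ the functions~$\eta$ and~$\nu^2y^2/W$ are bounded and that~$|W|^{-5/2} \leq Cw$.

On a large disc~$|h| \leq C$, the right side of~\eqref{hdef} is thus a contraction with Lipschitz constant~$O(\mu^2w)$.
Its fixed point has the stated properties. For a real solution of the constraint, \eqref{hdef} implies~$0 \leq h \leq 4h_0$,
so that~$h$ is this fixed point. Finally, by~\eqref{ham}, $1-\phi'/\Omega$ is the $h$-derivative of the right side of~\eqref{hdef}.
\end{proof}

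Let~$\Pi$ be the map which evolves~\eqref{planar} from~$\phi=0$ to~$\phi=2\pi$. It preserves area, and a solution moves
only by~$O(\mu)$ during one period. We write~$\Phi_f^T$ for the time-$T$ flow of a Hamiltonian~$f(z)$.
The next lemma is a weighted version of a theorem of Neishtadt~\cite{Neishtadt}. We prove it in Appendix~\ref{appA}.

\begin{Lemma} \label{lemmaav}
For small~$\mu$ there is a holomorphic function~$k$ on~$D(r/2)$, real for real~$z$, such that on this set
\[ |k-h_0| \leq C\mu\,w\:, \qquad \big| \Pi-\Phi_k^{2\pi\mu} \big| \leq e^{-c/\mu}\,w\:. \]
\end{Lemma}

By Cauchy's estimates, on the real set~$\{h_0 \leq M\}$ we have for all~$i,j \geq 0$
\beq \label{symbol}
|(u\partial_u)^i\partial_\eta^j\,k| \leq C_{ij}\:, \qquad |(u\partial_u)^i\partial_\eta^j\,(k-h_0)| \leq C_{ij}\,\mu\:.
\eeq
Likewise, $|\nabla(k-h_0)| \leq C\mu w$ on~$D(r/4)$, so that on the same real set
\beq \label{first}
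\big| \Pi-\Phi_{h_0}^{2\pi\mu} \big| \leq C\mu^2w\:.
\eeq

\section{Existence of Eternal and Time-Periodic Solutions} \label{sec4}
In the setting of Theorem~\ref{ThmMain} we choose~$a=\E_0^{1/5}$. Then the solution starts at~$h_0=1$, and
\[ \mu=\sigma/16\:, \qquad 1/\nu=\gamma\,\E_0^{3/5}\:. \]
In this section all constants depend only on~$\delta$ (and on the order of differentiation), and~$\mu$ is small.
We set~$d=\delta/10$. Since~$V(0)=1/\E_0 \geq 1+10d$, the function~$V$ has on~$u>0$ a unique minimum~$V_*=V(u_*) \leq 1$.
We work on the closed topological disc~$B$ and the annulus~$B'$ given by
\[ B=\{u>0,\; h_0 \leq 1+8d\}\:, \qquad B'=\{z \in B : h_0 \geq V_*+d/2\}\:. \]

\begin{Lemma} \label{lemmaB}
We have~$\nu \leq C$, and~$c \leq u \leq C\nu^{-3}$ on~$B$. The function~$Q=W\partial_WV$ has the sign of~$u-u_*$ and satisfies on~$B$
\[ |Q| \leq C\:, \qquad 0 \leq Q_u \leq C\:, \qquad c\,|Q| \leq |uV_u| \leq |Q|\:. \]
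Moreover, $Q^2+\eta^2 \geq c$ on~$B'$.
\end{Lemma}
\begin{proof}
On~$B$ we have~$\Omega^{-5} \leq \E \leq 1-2d$, and thus~$y/W=x/\Omega \geq c$. Hence the inequality~$V \leq 2$ gives~$c \leq W \leq C\nu^{-2}$.
The definition of~$u$ implies that~$\frac23yW^{1/2} \leq u \leq yW^{1/2}$. Consequently, $u$ is comparable to~$W^{3/2}$,
and~$u\,\partial_u\log W=uyW^{-5/2}$ lies in~$[c,1]$. Together with~\eqref{convex}, this proves all but the last claim.
Multiplying~\eqref{convex} by~$Q$ and integrating in~$\log W$ from the minimum, we get~$Q^2 \geq V^2-V_*^2 \geq (V-V_*)^2$.
The last claim follows because~$8\eta^2+V-V_* \geq d/2$ on~$B'$.
\end{proof}
In particular, the results of Section~\ref{sec3} apply with~$M$ depending only on~$\delta$.

\subsection{Counting the Cycles}
On~$B'$ we define an angle by
\[ \vartheta=\arg(\Xi-i\eta)\:, \qquad \Xi(u)=Q+u_*^{-2/3}-u^{-2/3}\:. \]
Since~$|\Xi| \geq |Q|$, Lemma~\ref{lemmaB} shows that~$c \leq \Xi^2+\eta^2 \leq C$ and~$|\nabla\vartheta| \leq C$.
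We follow~$\vartheta$ continuously along solutions.

\begin{Lemma} \label{lemmacount}
Assume that~$V_*<1-\delta$. If~$z \in B$ and~$|k(z)-1| \leq 5d$, then
\[ \vartheta(\Pi z)-\vartheta(z) \geq c\mu\,w(z)\:, \qquad |k(\Pi z)-k(z)| \leq Ce^{-c/\mu}\,w(z)\:. \]
\end{Lemma}
\begin{proof}
The derivative of~$\vartheta$ along the flow of~$h_0$ is
\[ \frac{\Xi\,V_u+16\eta^2\,\Xi_u}{\Xi^2+\eta^2} \geq c\Big( \frac{Q^2}{u}+\frac{\eta^2}{u^{5/3}} \Big) \geq cw\:. \]
Hence the first inequality follows from~\eqref{first}. The second follows from Lemma~\ref{lemmaav}, because the flow of~$k$ preserves~$k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}~(a)]
When~$\phi$ first reaches~$2\pi\Z$, we have~$k=1+O(\mu)$. As long as the subsequent iterates of~$\Pi$ satisfy~$|k-1| \leq 5d$, the solution
satisfies~$|h_0-1| \leq 6d$, and thus~\eqref{adiab}. If this goes on forever, then~$\vartheta \to \infty$ by Lemma~\ref{lemmacount}.
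Otherwise~$k$ changes by at least~$4d$, and summing the inequalities of the lemma shows that~$\vartheta$ has increased by at least~$c\mu e^{c/\mu}$.
Whenever~$\vartheta \in \pi\Z$, we have~$\eta=0$ and hence~$\V=\E>(1-\delta)\E_0$. Moreover, $u>u_*$ at even and~$u<u_*$ at odd multiples of~$\pi$.
Therefore each increase of~$\vartheta$ from one multiple of~$2\pi$ to the next contains a cycle. The claim follows after decreasing~$c$.
\end{proof}

\subsection{Construction of Invariant Curves}
We use Moser's small twist theorem~\cite{Moser} in the following form (see also~\cite{Ortega}).
{\em There are~$l \in \N$ and~$\eps_0>0$ with the following property. Let~$\alpha \in \R$ and~$0<\eps<1$, and let
\beq \label{moser}
(\theta,\xi) \mapsto \big( \theta+\alpha+\eps\,(\xi+F_1(\theta,\xi)),\; \xi+\eps F_2(\theta,\xi) \big)
\eeq
be a smooth embedding of~$(\R/\Z) \times [0,1]$ into the cylinder, with~$\|F_1\|_{C^l}+\|F_2\|_{C^l} \leq \eps_0$.
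If every non-contractible simple closed curve meets its image, then there is an invariant curve which is the graph of a continuous function of~$\theta$.}

\begin{Lemma} \label{lemmacurves}
Let~$I \subset [V_*+d,1+2d]$ be a closed interval of length~$d$, and set~$\Gamma=3+1/\nu$. If~$\mu\log\Gamma$ is sufficiently small, then the
annulus~$\{z \in B : k(z) \in I\}$ contains two disjoint $\Pi$-invariant simple closed curves which surround~$(u_*,0)$ and have different rotation numbers.
\end{Lemma}
\begin{proof}
{\em Step 1: Coordinates.} By Lemma~\ref{lemmaB} and~\eqref{symbol}, we have~$u^2k_u^2+k_\eta^2 \geq c$ on~$B'$. The same holds for all convex
combinations of~$k$ and~$h_0$. Hence for~$E \in I$, the level set~$\{k=E\}$ in~$B$ is a simple closed curve, isotopic in~$B'$ to~$\{h_0=E\}$.
Let~$S(E)$ be the enclosed area. Then~$T(E)=dS/dE$ is the period of the flow of~$k$. Consider the vector fields
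\[ X=k_\eta\,\partial_u-k_u\,\partial_\eta\:, \qquad Z=\frac{u^2k_u\,\partial_u+k_\eta\,\partial_\eta}{u^2k_u^2+k_\eta^2}\:. \]
We have~$\det(X,Z)=Zk=1$. Taking the Lie derivative of~$\iota_X(du \wedge d\eta)=dk$ along~$Z$ gives the operator identity~$XZ=(Z+\dv Z)X$.
By~\eqref{symbol}, the function~$\dv Z$ and all its derivatives along~$X$ and~$Z$ are bounded.

Fix an orbit~$\Sigma$ of~$Z$ which crosses the annulus, and let~$\ft$ be the time along~$X$, measured from~$\Sigma$.
Then~$Z^j\ft$ vanishes on~$\Sigma$, and~$XZ^j\ft=(Z+\dv Z)^j1$ is bounded together with its derivatives along~$X$ and~$Z$.
Thus~$|Z^j\ft| \leq C_j\ft$. After one revolution we have~$\ft=T(k)$ on~$\Sigma$, and therefore
\beq \label{Tder}
|T^{(j)}| \leq C_j\,T\:.
\eeq
In particular, the values of~$T$ on~$I$ are comparable with each other. Since the area of~$B$ is at most~$C\nu^{-3}$, it follows that~$T \leq C\nu^{-3}$.

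{\em Step 2: Twist.} We claim that for small~$\mu$ there is~$E_1$ in the middle third of~$I$ with
\beq \label{twist}
|T^{(1)}(E_1)| \geq c\,\nu^{-3}\:.
\eeq
Let~$S_0(E)$ be the area of~$\{u>0,\,h_0 \leq E\}$, so that~$S_0(E-C\mu) \leq S(E) \leq S_0(E+C\mu)$.
Substituting~$Y=\nu^2y$ and~$U=\sqrt{\nu^4a^2+Y^2}$, we find
\[ \nu^3S_0(E)=\frac1{\sqrt2}\int_0^\infty \Big( E-\frac{\nu^{10}}{U^5}-\frac{8Y^2}{U} \Big)_+^{1/2}\,U^{1/2}\,dY\:. \]
By dominated convergence, the right side is continuous in~$(a,\nu,E)$, including at~$a=0$ and~$\nu=0$.
Suppose that the claim fails along a sequence with~$\mu \to 0$ and~$c \to 0$. We may assume that~$a$, $\nu$ and~$I$ converge.
Then for the limiting parameters, the integral is an affine function of~$E$ on the middle third of~$I$.

If~$\nu=0$, this is false because the integral is a positive multiple of~$E^2$. If~$\nu>0$, then~$dS_0/dE$ is the period of the flow of~$h_0$.
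It is analytic on the interval~$(V_*,a^{-5})$, which contains~$I$, and so it must be constant there. But for~$a>0$, the period diverges
as~$E \nearrow a^{-5}$, because the orbits approach the equilibrium~$z=0$. For~$a=0$, the quotient~$S_0(E)/E^2$ has a positive limit as~$E \to \infty$.
This proves~\eqref{twist}. In view of~\eqref{Tder}, it also shows that~$T \geq c\nu^{-3}$ on~$I$.

{\em Step 3: Application of the twist theorem.} We use the coordinates~$\theta=\ft/T(k) \in \R/\Z$ and~$E=k$.
Since~$\det(X,Z)=1$, the fields~$\partial_u$ and~$\partial_\eta$ are combinations of~$X$ and~$Z$ whose coefficients are, up to sign,
the components of~$X$ and~$Z$. By Step~1, the derivatives of~$(\theta,E)$ up to order~$l+1$ are therefore bounded by~$\Gamma^C$.
The same holds for the inverse map, because the Jacobian determinant is~$1/T$. By Lemma~\ref{lemmaav} and Cauchy's estimates,
$\Pi$ takes the form
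\[ (\theta,E) \mapsto \Big( \theta+\frac{2\pi\mu}{T(E)}+f_1,\; E+f_2 \Big)\:, \qquad \|f_1\|_{C^l}+\|f_2\|_{C^l} \leq \Gamma^Ce^{-c/\mu}\:, \]
as long as~$E$ has distance at least~$d/6$ from the ends of~$I$.

Set~$E=E_1 \pm \rho\,\xi$ with~$0 \leq \xi \leq 3$ and~$0<\rho \leq d/18$, choosing the sign such that~$1/T$ increases with~$\xi$ at~$\xi=0$.
We obtain a map of the form~\eqref{moser} with~$\eps=2\pi\mu\rho\,|T^{(1)}(E_1)|/T(E_1)^2$, which is comparable to~$\mu\rho\nu^3$.
By~\eqref{Tder} and~\eqref{twist},
\[ \|F_1\|_{C^l}+\|F_2\|_{C^l} \leq C\rho+\rho^{-2}\mu^{-1}\,\Gamma^Ce^{-c/\mu}\:. \]
Choosing first~$\rho$ and then~$\mu\log\Gamma$ small, we make this less than~$\min(\eps_0,\frac14)$.
A non-contractible simple closed curve meets its image, because both curves surround~$(u_*,0)$ and enclose the same area.
Thus there are invariant curves in~$0 \leq \xi \leq 1$ and in~$2 \leq \xi \leq 3$. Their rotation numbers differ by at least~$\eps/2$.
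\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}~(b) and~(c)]
We apply Lemma~\ref{lemmacurves} to~$I=[1+d,1+2d]$. If~$V_* \leq 1-3d$, we also apply it to~$I=[1-2d,1-d]$.
The map~$\Pi$ sends the disc bounded by an invariant curve onto itself. Since the solution starts at~$k=1+O(\mu)$, its iterates
stay inside the curves of the first interval and outside those of the second. If~$V_*>1-3d$, then~$h_0>1-3d$ holds trivially.
In either case, $|h_0-1| \leq 4d$ for all~$\phi \in \R$. This gives~\eqref{adiab}, and~$R$ stays between two positive constants.
Hence the solution is eternal. The statement on cycles follows from Lemma~\ref{lemmacount} as in part~(a).

The two curves in~$\{1+d \leq k \leq 1+2d\}$ bound an invariant annulus. By the Poincar\'e-Birkhoff theorem~\cite{BN},
an area-preserving homeomorphism of a closed annulus which is isotopic to the identity has a periodic orbit of minimal period~$n$ for every
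reduced fraction~$j/n$ strictly between the boundary rotation numbers. These orbits give time-periodic solutions of~\eqref{ED},
which again satisfy~\eqref{adiab} and to which the proof of the statement on cycles applies. During a minimal period, $\phi$ increases by~$2\pi n$.
Since~$d\phi/dt$ is bounded on~$B$, the minimal periods tend to infinity with~$n$.
\end{proof}

\section{The Dependence on the Mass} \label{sec5}
We shall use that~$\frac49m^2 \leq \gamma<\frac12m^2$ and that
\beq \label{Vmin}
\min\V \leq \V(\gamma^{1/3}) \leq 9\,\gamma^{-5/3}\:.
\eeq
Moreover, for~$0<x \leq \gamma/\omega$ there are initial data with~$p=s_2=0$, because the constraint only requires that~$J=\omega^2x^2/(g\Omega) \leq 1$.
For these data, $\E_0=\V(x)$.

\subsection{The Critical Mass}
\begin{proof}[Proof of Theorem~\ref{ThmCrit}]
(a) If~$\E_0<10\gamma^{-5/3}$, then~$\sigma \leq C\gamma^{-1/3}$ and~$\gamma\E_0^{3/5} \leq C$ with an absolute constant~$C$.
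For large~$m$, these data form a non-empty open set by~\eqref{Vmin}, and Theorem~\ref{ThmMain}~(b) applies with~$\delta=\frac12$.

Now let~$m$ be small, and suppose that~$x>0$ on a half-line. By Lemma~\ref{lemmafast} we have~$A<\omega^2/100$ there. Hence
\[ p^2 \leq 2A\Omega+\frac{g^2}2 \leq \frac{\omega^2(2+x^2)}{100}+\frac{\gamma^2\omega^2}2\:, \]
which contradicts Lemma~\ref{lemmaslow} if~$\gamma$ is small.

(b) As~$\lambda \to \infty$, we have~$\gamma \to m^2/2$ and~$g \to 0$. Thus the first claim follows from Theorem~\ref{ThmMain}~(b).
Since~$\E \leq 8A/g^2+1$, Lemma~\ref{lemmafast} yields a constant~$M_0=M_0(m) \geq 2$ such that all solutions with~$\E_0 \geq M_0$ are singular.
If~$1+\delta \leq \E_0 \leq M_0$, we use Section~\ref{sec3} with~$a=1$ and~$M \geq 2M_0$, so that~$h_0=\E$ and~$\mu=g/16$.
By~\eqref{convex}, all critical values of the even function~$V$ are at most~$V(0)=1$. Hence the level sets of~$h_0$ with values in~$[1+\delta/2,2M_0]$
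are periodic orbits which are symmetric under~$u \mapsto -u$. By compactness, their periods are at most~$C$ and they reach the region~$u \leq -c$,
with constants depending only on~$m$ and~$\delta$. By~\eqref{first}, the iterates of~$\Pi$ follow such an orbit for a full period
with an error~$O(\mu)$. Hence~$x$ changes sign if~$\lambda$ is large.

(c) The function~$\V$ is convex in~$\log\Omega$, and its slope at~$\Omega=1$ equals~$16/\gamma^2-5$. As~$\lambda \to \infty$, this slope
tends to~$64/m^4-5$. If~$m>m_c$, there are thus~$x>0$ and~$\delta>0$ such that~$\V(x)<1-\delta$ for all large~$\lambda$.
Then the open set~$\{\E_0<1-\delta\}$ is non-empty, and part~(b) applies.

Let~$m<m_c$, and again take~$a=1$. Now the Hessian of~$h_0$ at~$z=0$ is at least~$c>0$, and~$h_0 \leq 1+\delta$ implies~$|z| \leq C\sqrt\delta$.
Here~$c$ and~$C$ depend only on~$m$. Suppose that~$x>0$ for all~$\tau \geq 0$. If~$\lambda$ is large, part~(b) shows that~$|z| \leq C\sqrt\delta$
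at all these times. By the symmetry in Lemma~\ref{lemmah}, $-z(\phi+\pi)$ also solves~\eqref{planar}.
The difference~$\zeta(\phi)=z(\phi)+z(\phi+\pi)$ of the two solutions has a positive first component. It satisfies a linear Hamiltonian system, for which
\[ \frac{d}{d\phi}\arg\zeta=-\mu\,\frac{\zeta \cdot G(\phi)\,\zeta}{|\zeta|^2}\:, \qquad G(\phi)=\operatorname{Hess}h(0,\phi)+O(\sqrt\delta)\:. \]
During one period, the direction of~$\zeta$ changes by~$O(\mu)$. Since the mean of~$G$ is~$\operatorname{Hess}h_0(0)+O(\sqrt\delta+\mu^2)$,
the argument of~$\zeta$ decreases in each period by at least~$2\pi\mu\,(c-C\sqrt\delta-C\mu)$. Choosing first~$\delta$ small and then~$\lambda$ large,
we conclude that~$\arg\zeta \to -\infty$. This contradicts the positivity of the first component.
\end{proof}

\subsection{The Limit of Large Mass}
\begin{proof}[Proof of Theorem~\ref{ThmLarge}]
In this proof, constants may depend on~$\lambda$. Both~$g$ and~$\gamma$ are comparable to~$m^2$.

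(a) and (b). If~$\dot R(0)=0$, then~$\E_0 \leq 3x^{-5}+8x/\gamma^2$ with~$x=mR_0/\lambda$. Therefore
\[ \sigma \leq C_1\Big( \big( m^{1/2}R_0 \big)^{-4}+\big( m^{-1/2}R_0 \big)^{4/5} \Big)\:. \]
Moreover, for large~$m$ the inequality~$\sigma \leq 1$ implies~$\E_0 \leq \frac12$. In the range~(b), $\sigma\log m$ is small, so that
Theorem~\ref{ThmMain}~(b) applies. In the range~(a), $\sigma$ is small. If~$\min\V<\E_0/2$, we apply Theorem~\ref{ThmMain}~(a).
Otherwise~$\gamma\E_0^{3/5}$ is bounded by~\eqref{Vmin}, and Theorem~\ref{ThmMain}~(b) applies.

(c) We mark initial values by the index~$0$. If~$R_0 \leq C^{-1}m^{-1/2}$, then~$32\,\Omega_0^4 \leq g$.
We start with~$p=s_2=0$ and~$K=-\sqrt{1-J^2}$. Since~$J$ and~$x_0J$ are at most~$1/288$, we have~$s_3=(x_0J+K)/\Omega_0 \leq -3/(4\Omega_0)$.
As long as~$0 \leq x \leq x_0$ and~$\tau \leq 1/(2\Omega_0)$, the bound~$|s_3''| \leq \Omega_0$ gives~$s_3 \leq -1/(2\Omega_0)$, and thus~$x'' \leq -g/(4\Omega_0)$.
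Hence~$x$ decreases. It reaches zero within this time, because~$g/(32\Omega_0^3)>x_0$.

For large radii we start at the singularity. Let~$\eps=g^{-1/4}$ and~$j \in [\eps,\frac34]$, and choose
\[ x=0\:, \qquad \vec s=\big( -\sqrt{1-j^2},\,0,\,j \big)\:, \qquad p>0\:. \]
As long as~$x \leq x_1:=1/(10\eps)$, $s_1 \leq -\frac12$ and~$s_3 \geq 0$, the constraint gives~$p \geq \sqrt g/2$.
The elapsed time is then at most~$\eps/5$, so that~$s_3$ changes by at most~$\eps/5$ and~$s_1$ by at most~$1/50$.
Hence the inequalities for~$s_1$ and~$s_3$ persist until~$x=x_1$, where~$J=j+O(\eps)$.
By Lemma~\ref{lemmaslow}, $p$ has a first zero. Up to this zero, \eqref{JK} shows that~$J$ changes by at most~$\int_{x_1}^\infty\Omega^{-2}dx \leq 10\eps$
(this estimate is taken from~\cite[Section~4.2]{FH}). At the zero we have~$x^2/\Omega=gJ/\omega^2$, and thus
\[ R=mNj+O(m^{1/2})\:. \]
For~$j \geq C_2\eps$ with a suitable~$C_2$, this radius exceeds~$\sqrt{\lambda N}$, so that~$\ddot R<0$ by~\eqref{ED}.
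The first zero of~$p$ is therefore simple, and the radius depends continuously on~$j$. It takes every value in~$[Cm^{1/2},mN/2]$.
Reversing time gives the claim.

Finally, let~$R(0)$ and~$\dot R(0)$ be fixed. Then~\eqref{Edef} gives
\[ \E_0=(1+o(1))\,\frac{8mR_+}{\lambda\gamma^2}\:, \]
which is of the order~$m^{-3}$. Hence~$\sigma=O(m^{-2/5})$, and~$\min\V=O(m^{-10/3})=o(\E_0)$.
For every fixed~$\delta$ and large~$m$, Theorem~\ref{ThmMain}~(b) shows that the solution is eternal with infinitely many cycles.
It also shows that~$\inf x$ and~$\sup x$ lie on opposite sides of the minimum of~$\V$, and that both satisfy~$|\V(x)-\E_0| \leq \delta\E_0$.
At these two points, $\V(x)$ is asymptotic to~$x^{-5}$ and to~$8x/\gamma^2$, respectively. Since~$\delta$ is arbitrary, we obtain~\eqref{asy}.
\end{proof}

\section{The Energy Conditions} \label{sec6}
We have~$T^0_0=(\dot R^2+1)/R^2>0$ and~$T^r_r=\lambda v_1/(3R^4)$, and the weak energy condition states that~$T^r_r \leq T^0_0$
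(see~\cite[Section~4.3]{FH}). By~\eqref{ED}, this is equivalent to~$R\ddot R \leq \dot R^2+1$, that is, to
\beq \label{wec}
b \leq \omega^2x+\frac{2p^2}{x}\:.
\eeq

\begin{Lemma} \label{lemmawec}
Suppose that~$p(0)=0$ and~$x(0)=x_0>0$, and that~$p \geq 0$ and~\eqref{wec} hold on~$[0,T]$. Then on this interval,
\[ p<p_*:=\frac{\omega x_0}{\Omega_0}\:, \qquad \text{where } \Omega_0=\sqrt{1+x_0^2}\:. \]
\end{Lemma}
\begin{proof}
If the claim fails, we may assume that~$T$ is the first time at which~$p=p_*$. On~$[0,T]$ we then have~$p \leq \omega x$.
By~\eqref{beq} and~\eqref{wec}, this gives~$\beta \geq \omega^2x$ and~$b \leq 3\omega^2x$. Moreover, $\kappa:=\Omega^2+\omega^2$ is increasing.
By~\eqref{beq}, the analytic function~$b$ has only finitely many zeros in~$[0,T]$, and each multiple zero is a strict local maximum.
Hence the intervals on which~$b>0$ are separated by intervals of positive length. Since~$p \geq 0$, the first of them begins at~$\tau=0$.

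We first show that~$p$ attains no new maximum in the later intervals. The argument is of Sonin-P\'olya type.
Let~$\tau_0$ be the end of one such interval, and let~$(\tau_1,\tau_2)$ be the next one. We set~$\kappa_1=\kappa(\tau_1)$, $\Delta=p-p(\tau_1)$ and
\[ Y=\frac{b^2}2+\frac{\kappa_1\Delta^2}2-b'(\tau_1)\,\Delta\:, \qquad L=b'+\kappa_1\Delta-b'(\tau_1)\:. \]
Then~$Y'=bL$, and on~$[\tau_0,\tau_2]$ we have~$L'=-\beta+(\kappa_1-\kappa)b \leq 0$. As~$L(\tau_1)=0$, it follows that~$Y' \leq 0$ there.
Since~$Y(\tau_1)=0$, we get~$Y(\tau_0) \geq 0 \geq Y(\tau_2)$. Using that~$b(\tau_0)=0$ and that~$\Delta$ is positive at~$\tau_0$ and~$\tau_2$, we conclude that
\[ \Delta(\tau_2) \leq \frac{2b'(\tau_1)}{\kappa_1} \leq \Delta(\tau_0)\:. \]
By the minimality of~$T$, it follows that~$b>0$ on all of~$(0,T)$.

We may thus use~$p \in [0,p_*]$ as the variable. By~\eqref{beq},
\[ \frac{d^2}{dp^2}\,\frac{b^2}2=\frac{b''}{b}=-\kappa-\frac\beta b \leq -\Big( \Omega_0^2+\frac13 \Big)\:, \]
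and therefore~$b^2 \geq (\Omega_0^2+\frac13)\,p\,(p_*-p)$. Write~$\xi=\Omega_0^{-2} \in (0,1)$. At~$p=p_*/2$ we obtain~$b \geq \frac12\omega x_0\sqrt{1+\xi/3}$ and
\[ x-x_0=\int_0^{p_*/2}\frac{p\,dp}{b} \leq \Big( \frac\pi4-\frac12 \Big)\frac{p_*}{\Omega_0} \leq \frac{\xi x_0}{10}\:. \]
At the same point, \eqref{wec} gives~$b \leq \omega^2x_0\,(1+\frac35\xi)$. Since~$\omega \leq \frac13$, the two bounds on~$b$
imply~$\frac32\sqrt{1+\xi/3} \leq 1+\frac35\xi$. Squaring yields~$\frac54 \leq \frac9{20}\xi+\frac9{25}\xi^2$, which is false for~$\xi \leq 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmWEC}]
(a) By time reversal, we may assume that the minimum is at the left endpoint. Lemma~\ref{lemmawec} gives~$p<\omega x_0$, which means that~$R\dot R<R_b$.
It also gives
\beq \label{small}
40\,p^2 \leq \frac{40\,\omega^2x^2}{1+x^2} \leq 7\omega^2(2+x^2)\:,
\eeq
where the last step holds because~$7x^4-19x^2+14>0$. By Lemma~\ref{lemmaslow}, the interval has $\tau$-length at most~$6\pi/\omega$.
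Hence~$x \leq (1+6\pi)\,x_0<20\,x_0$.

(b) Suppose that~$x>0$ and~\eqref{wec} hold for all large~$\tau$. By Lemma~\ref{lemmaslow}, $x$ is not eventually monotone, and so it has
arbitrarily late local minima. Every sufficiently late time thus lies in an interval as in part~(a).
Then~\eqref{small} holds on a half-line, contradicting Lemma~\ref{lemmaslow}.
\end{proof}

\appendix
\section{Averaging with a Weight} \label{appA}
We prove Lemma~\ref{lemmaav} by the iteration of~\cite{Neishtadt}. Let~$D_\rho$ be the $\rho$-neighborhood of~$D(r/2)$ in the maximum norm,
so that~$D_{r/2} \subset D(r)$. We write~$\|f\|=\sup|f|/w$, where the supremum is taken over~$\phi$ and the current domain.
Note that~$w \leq 1$, and that~$w$ changes at most by a fixed factor over distances less than one.

Consider on~$D_\rho$ a Hamiltonian~$\mu\,(k(z)+f(z,\phi))$ with~$\langle f\rangle=0$. For fixed~$\phi$, let~$\Psi^s$ be the Hamiltonian flow
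of~$\chi=\mu\int_0^\phi f\,d\phi$. On~$D_{\rho-\ell}$ we have~$|\nabla\chi| \leq C\mu\|f\|\,w/\ell$.
If~$\mu\|f\| \leq c\ell^2$, then~$\Psi^s$ therefore maps~$D_{\rho-2\ell}$ into~$D_{\rho-\ell}$ for~$0 \leq s \leq 1$.
The canonical transformation~$\Psi^1$ is the identity at~$\phi=0$ and~$\phi=2\pi$, so it leaves~$\Pi$ unchanged.
The transformed Hamiltonian is
\[ \mu\,(k+f) \circ \Psi^1-\int_0^1\partial_\phi\chi \circ \Psi^s\,ds=\mu\,(k+f^+)\:, \]
where
\[ f^+=(k \circ \Psi^1-k)+\int_0^1\big( f \circ \Psi^1-f \circ \Psi^s \big)\,ds\:. \]
If~$L$ bounds~$|\nabla k|+|\nabla f|$ on~$D_{\rho-\ell}$, then on~$D_{\rho-2\ell}$ we obtain
\beq \label{step}
\|f^+\| \leq \frac{CL\mu}{\ell}\,\|f\|\:.
\eeq
We complete the step by replacing~$k$ with~$k+\langle f^+\rangle$ and~$f$ with~$f^+-\langle f^+\rangle$. All these functions are real for real~$z$.

We start with~$k=\langle h\rangle$ and~$f=h-\langle h\rangle$, for which~$\|f\| \leq C$ by Lemma~\ref{lemmah}. One step with~$\ell=r/8$ gives
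\beq \label{ind}
\|f\| \leq 2C_1\mu\:, \qquad \|k-\langle h\rangle\| \leq 2C_1\mu
\eeq
on~$D_{r/4}$, where the second norm is in fact at most~$C_1\mu$. In all further steps we take~$\ell=\Lambda\mu$ with~$\Lambda \geq 1$.
As long as~\eqref{ind} holds, Cauchy's estimates bound~$L$ independently of~$\Lambda$. For a large fixed~$\Lambda$, we thus have~$\mu\|f\| \leq c\ell^2$,
and~\eqref{step} gives~$\|f^+\| \leq \|f\|/4$. Hence each step at least halves~$\|f\|$. The further changes of~$k$ add up to at most~$C_1\mu$,
so that~\eqref{ind} persists.

After~$\lfloor r/(16\Lambda\mu)\rfloor$ steps we have~$\|f\| \leq e^{-c/\mu}$ on~$D_{r/8}$. Solutions starting in~$D(r/2)$ move only by~$O(\mu)$ during one period.
Cauchy's estimates and Gr\"onwall's inequality therefore give~$|\Pi-\Phi_k^{2\pi\mu}| \leq C\mu\,e^{-c/\mu}w$.
The bound on~$k-h_0$ follows from~\eqref{ind} and Lemma~\ref{lemmah}. \qed

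\end{document}
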